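\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{main}{Theorem}
\newtheorem{corm}[main]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\BSpin}{B\mathrm{Spin}}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}

\title{On complexes equivalent to sphere bundles over Poincar\'e complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Many manifolds of geometric interest, from Milnor's exotic spheres to the nonnegatively curved examples of Grove and Ziller \cite{GZ}, are total spaces of sphere bundles. When a space arises in some other way, one would like to tell from its invariants whether it has the homotopy type of such a total space. Kitchloo and Shankar \cite{KS} did this for $\sph^3$-bundles over $\sph^4$. A simply connected complex with cohomology $\Z,\Z_n,\Z$ in degrees $0,4,7$ is equivalent to one exactly when a secondary operation $\Theta$ vanishes and the linking form is standard. Crowley and Escher \cite{CE} classified these bundles. Zhu and Pan \cite{ZP} extended the criterion to $\sph^{m-1}$-fibrations over $\sph^m$ for all even $m\ge4$; see also \cite{RM}. In this work the base is always a sphere.

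Here we give a criterion for every base, with any fundamental group, and for every simply connected spherical fiber. For simply connected complexes of dimension $3$ modulo $4$ we give a second criterion, in which the base is not prescribed. In dimension seven we make it explicit.
\medskip

Poincar\'e complexes are finite and connected, stable spherical fibrations have virtual dimension zero, and maps are replaced by inclusions when relative groups are formed. Let $P$ carry a stable spherical fibration $\nu$ with orientation character $\omega$. For a map $Y\to P$, write $\N_j(Y)$ for the homotopy groups of the Thom spectrum $Y^\nu$, and $\N_j(P,Y)$ for those of the cofiber of $Y^\nu\to P^\nu$. The Hurewicz and Thom homomorphisms send $w\in\N_j(P,Y)$ to a class $[w]\in H_j(P,Y;\Z^\omega)$.

Let $X$ be a Poincar\'e complex of dimension $d$. A \textit{null-bordism} of $g:X\to P$ is an element $w\in\N_{d+1}(P,X)$ such that $\partial[w]$ is a fundamental class of $X$. Its existence forces $g^*\nu$ to be the Spivak fibration of $X$. For example, a compact manifold with boundary $X$, over which $g$ extends so as to induce the normal bundle, defines a null-bordism.

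Fix a Poincar\'e complex $B$ of dimension $m\ge1$ with Spivak fibration $\nu_B$, and put $\Lambda=\Z[\pi_1B]$. Fix $r\ge3$ and a stable spherical fibration $\eta$ over $B$, and set
$$\nu=\nu_B-\eta,\qquad k=\max(m,r).$$
An \textit{envelope} of $B$ is a $k$-connected map $B\to P$, injective on $H_m(-;\Lambda)$, together with an extension of $\nu$ over $P$.

\begin{main}
Let $P$ be any envelope of $B$, and let $X$ be a Poincar\'e complex of dimension $m+r-1$. Then $X$ is homotopy equivalent to the total space of an $\sph^{r-1}$-fibration over $B$ with stable class $\eta$ if and only if there is an $(r-1)$-connected map $g:X\to P$ with the following two properties.
\begin{itemize}
\item[(I)] The map $g$ has a null-bordism $w$.
\item[(II)] One can choose $w$ so that
$$\cap\,[w]:H^i(P;\Lambda)\to H_{m+r-i}(P,X;\Lambda)$$
is an isomorphism for $\min(m,r)\le i\le m$.
\end{itemize}
If $\eta$ comes from a vector bundle and $m\le 2r-3$, the fibration can be taken to be a linear sphere bundle.
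\end{main}

The point is that $P$ may be much simpler than $B$. One obtains an envelope by killing the kernel of $\pi_k(B)\to\pi_k(BG)\oplus H_k(B;\Lambda)$, and then attaching cells until $P\to BG$ is an isomorphism on $\pi_j$ for all $j>k$. Lifting the Spivak fibration of $X$ to this $P$ is an obstruction problem in degrees at most $k+1$, which for $r=m$ is about half the dimension of $X$. All the higher obstructions to mapping $X$ to $B$ are replaced by the stable condition (I). For $r=m$, condition (II) concerns a single homomorphism and takes the place of the linking form.
\medskip

We next dispense with $B$. Let $m\ge4$ be even and let $X$ be a simply connected Poincar\'e complex of dimension $2m-1$. If $X$ is the total space of an $\sph^{m-1}$-fibration over a Poincar\'e complex, the Gysin sequence gives $H^m(X)\cong\Z_n$ for some $n\ge0$, where $\Z_0=\Z$. We therefore assume this.

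Let $X\to P_X\to BSG$ be the Moore--Postnikov factorization of the Spivak fibration in which the first map is $(m-1)$-connected and the fiber of the second has no homotopy in degrees $\ge m-1$. Choose a map $P_X\to K(H_m(P_X),m)$ inducing the identity on $H_m$, and a finitely generated free abelian group $\Pi$ mapping onto $H_m(P_X)$. Form the homotopy pullback
$$Q=\bigl(P_X\times_{K(H_m(P_X),m)}K(\Pi,m)\bigr)\times K(\Z,m).$$
By the Serre exact sequence, $H_m(Q)\cong\Pi\oplus\Z$ is free. Given a null-bordism $w$ of a map $g:X\to Q$, and classes $v,v'\in H^m(Q)$ whose restrictions to $X$ are torsion, put
$$\lr{v,v'}_w=\tfrac1N\lr{\hat v\cup v',[w]}\in\Q ,$$
where $\hat v\in H^m(Q,X)$ lifts a nonzero multiple $Nv$. This is a well defined symmetric form. Modulo $\Z$ it is the linking form $b(g^*v,g^*v')$, and we fix the sign of $b$ by this formula.

\begin{main}
With $X$ and $Q$ as above, $X$ is homotopy equivalent to the total space of an $\sph^{m-1}$-fibration over some Poincar\'e complex if and only if there are a lift $g:X\to Q$ of $X\to P_X$, a primitive class $t\in H_m(Q)$ and a generator $u\in H^m(X)$ with the following two properties.
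\begin{itemize}
\item[(I)] The map $\cap\,t:H^i(Q)\to H_{m-i}(Q)$ is an isomorphism for $0<i<m$, and $g^*v=t(v)u$ for all $v\in H^m(Q)$.
\item[(II)] The map $g$ has a null-bordism $w$ with $\lr{v,v'}_w=t(v)t(v')/n$. For $n=0$ this is to mean that $\lr{\ ,\ }_w$ vanishes on $\ker t$.
\end{itemize}
\end{main}

In dimension seven the bordism can be eliminated. Let $X$ be a simply connected Poincar\'e complex of dimension $7$ with $H_2(X)$ free and $H^4(X)\cong\Z_n$, $n\ge1$. Let $e_1(X)\in H^3(X;\Z_2)$ be the exotic class \cite{GS} of its Spivak fibration, that is, the first obstruction to a vector bundle reduction. If $e_1(X)=0$, then $X$ is equivalent to a closed smooth manifold $M$ (Proposition \ref{smooth}).

Put $H=H^2(M)$ and choose $c\in H$ reducing to $w_2(M)$, with line bundle $L_c$. The manifold $M$ bounds a compact manifold $W$ over which $H$ extends and on which $TW-L_c$ is spin. Let $p$ be the spin characteristic class of $TW-L_c$, so that $2p=p_1-c^2$. Using the pairing above, define for $x,x_i\in H$
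\begin{align*}
R(x_1,x_2,x_3,x_4)&=\lr{x_1x_3,x_2x_4}_W-\lr{x_1x_4,x_2x_3}_W\in\Q,\\
s(x)&=\tfrac1{24}\lr{x^2+cx,\;x^2+cx-p}_W\in\Q/\Z .
\end{align*}
Neither depends on $W$. The first encodes the rational triple Massey products (cf.\ \cite{CN}), and the second is a Kreck--Stolz invariant (cf.\ \cite{KSt,Hep}).

\begin{main}
Such a complex $X$ is homotopy equivalent to a linear $\sph^3$-bundle over a closed topological $4$-manifold if and only if
\begin{itemize}
\item[(I)] $e_1(X)=0$,
\end{itemize}
and, for some orientation of $M$, there are a unimodular symmetric form $q$ on $H$, a generator $u\in H^4(M)$ and an integer $\ell$ such that
\begin{itemize}
\item[(II)] $b(u,u)=1/n$, $\;p|_M=\ell u$, and $x\cup y=q(x,y)u$ for $x,y\in H$;
\item[(III)] for all $x,x_i\in H$, with $q_x=q(x,x+c)$,
\begin{gather*}
R(x_1,x_2,x_3,x_4)=\frac{q(x_1,x_3)q(x_2,x_4)-q(x_1,x_4)q(x_2,x_3)}{n},\\
s(x)=\frac{q_x(q_x-\ell)}{24n}\quad\text{in }\Q/\Z .
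\end{gather*}
\end{itemize}
Any closed smooth manifold $M\simeq X$ may be used. The base can be taken to have intersection form $q$.
\end{main}

For $H=0$ condition (III) is empty, and we recover the criterion of \cite{KS} with $e_1$ in place of $\Theta$. For $H\ne0$ it cannot be omitted. Connected sums of copies of $\sph^2\times\sph^5$ satisfy (I) and (II) and violate (III). The case $n=0$ is Proposition \ref{zero}. In rank one the conditions reduce to a single congruence.

\begin{corm}
Suppose in addition that $H^2(X)=\Z x$. Then $X$ is homotopy equivalent to an $\sph^3$-bundle over $\CP^2$ if and only if $e_1(X)=0$, the class $x^2$ generates $H^4(X)$, and $\lr{x^2,x^2}_W\equiv\pm1/n$. The congruence is taken modulo $\Z$ if $w_2(X)\neq0$, and modulo $2\Z$ (with $c=0$) if $w_2(X)=0$.
\end{corm}

When the base is smooth, a standard surgery argument turns these criteria into criteria for $PL$-homeomorphism. For the base $\sph^4$ compare \cite{KS,CE}.

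\begin{main}
Let $B$ be a closed simply connected smooth $4$-manifold. A closed smooth $7$-manifold that is homotopy equivalent to an $\sph^3$-fibration over $B$ is $PL$-homeomorphic to a linear $\sph^3$-bundle over $B$.
\end{main}

The plan of mapping $X$ to the base and then controlling the fiber by the linking form comes from \cite{KS}. Working with bordism over a Postnikov stage is the idea of Kreck's modified surgery \cite{Kr1}. In place of surgery we use the stable obstruction theory for sections of \cite{CJ,KW}; in particular, Poincar\'e surgery \cite{Kl2} is not needed. The results closest to Theorem 3 are the diffeomorphism classifications of Hepworth \cite{Hep} and Kreck \cite{Kr2}, which compare two given $7$-manifolds. In rank one, Escher and Ziller \cite{EZ} compared bundles over $\CP^2$ with other nonnegatively curved manifolds, and Reiser \cite{Re} classified the spin manifolds with $n=1$.
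\medskip

Section 1 shows that the conditions of Theorem 1 are necessary, Section 2 builds the fibration, and Section 3 makes it linear. Section 4 constructs the base and proves Theorem 2. Section 5 treats dimension seven, and the Appendix contains the proof of Theorem 5.

\section{Necessity of the conditions in Theorem 1}

In this section and the next, $d=m+r-1$. We first transfer condition (II) from $P$ to $B$.

\begin{prop}\label{compare}
The restriction $H^i(P;\Lambda)\to H^i(B;\Lambda)$ is an isomorphism for $i\le m$. If $f:X\to B$ is $(r-1)$-connected, then $H_j(B,X;\Lambda)\to H_j(P,X;\Lambda)$ is an isomorphism for $j\le k$.
\end{prop}

\begin{proof}
The pair $(P,B)$ is $k$-connected. The map $\partial:H_{k+1}(P,B;\Lambda)\to H_k(B;\Lambda)$ is zero: its target vanishes if $k>m$, and for $k=m$ this is part of the definition of an envelope. The second claim now follows from the sequence of the triple. For the first, only surjectivity for $i=m=k$ is in question. The coboundary
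$$H^m(B;\Lambda)\to H^{m+1}(P,B;\Lambda)=\Hom_\Lambda(H_{m+1}(P,B;\Lambda),\Lambda)$$
is adjoint to $\partial$, so it vanishes.
\end{proof}

Given $z\in H_{d+1}(B,X;\Z^\omega)$, cap products with $z$ and $\partial z$ define maps
\begin{align*}
\varphi_j&:H^{d+1-j}(B;\Lambda)\to H_j(B,X;\Lambda),\\
\psi_j&:H^{d+1-j}(B,X;\Lambda)\to H_j(B;\Lambda),\\
\chi_j&:H^{d-j}(X;\Lambda)\to H_j(X;\Lambda).
\end{align*}
Up to sign they map the cohomology sequence of $(B,X)$ to its homology sequence, in the order
\begin{equation}\label{ladder}
\dots,\ \chi_j,\ \psi_j,\ \varphi_j,\ \chi_{j-1},\ \psi_{j-1},\ \dots
\end{equation}
If $z$ maps to $[w]$, Proposition \ref{compare} shows that (II) is equivalent to the condition
\begin{equation}\label{two}
\varphi_j\text{ is an isomorphism for }r\le j\le k.
\end{equation}

Now let $f:X\to B$ be an $\sph^{r-1}$-fibration $\xi$ with stable class $\eta$ and Thom class $U$. The cofiber of $X^\nu\to B^\nu$ is $\Sigma^rB^{\nu+\xi}=\Sigma^rB^{\nu_B}$. The Spivak class of $B$ therefore gives $w\in\N_{d+1}(B,X)$ whose class $z=[w]$ satisfies $U\cap z=[B]$. By the Thom isomorphism and duality in $B$, all $\varphi_j$ and $\psi_j$ are isomorphisms. By \eqref{ladder} so are all $\chi_j$, which means that $w$ is a null-bordism of $f$. Its image in $\N_{d+1}(P,X)$ satisfies (I) and (II) for the composite $X\to B\to P$.

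\section{Construction of the fibration}

We need to produce a section of a fibration together with its bordism class. The following is a form of the criterion of Klein and Williams \cite{KW}. The duality in its proof is that of \cite{Kl1}.

\begin{prop}\label{section}
Let $X$ be a Poincar\'e complex of dimension $d\le2k-1$ carrying a stable spherical fibration $\nu$, and let $\rho\in\N_d(X)$ be such that $[\rho]$ is a fundamental class. Let $\alpha:E\to X$ be a fibration with $(k-1)$-connected fiber $F$. Then every $\epsilon\in\N_d(E)$ with $\alpha_*\epsilon=\rho$ has the form $\sigma_*\rho$ for a section $\sigma$ of $\alpha$.
\end{prop}

\begin{proof}
For a parametrized spectrum $\mathcal E$ over $X$, with spectrum of sections $\Gamma(\mathcal E)$, cap product with $\rho$ is a natural map
$$\pi_j\Gamma(\mathcal E)\to\pi_{j+d}\bigl(\operatorname{hocolim}_{x\in X}\,S^{\nu_x}\wedge\mathcal E_x\bigr).$$
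If the fibers of $\mathcal E$ are Eilenberg--MacLane spectra, this is Poincar\'e duality with local coefficients, so it is bijective. By Postnikov induction it is bijective for every connective $\mathcal E$; the induction is finite in each degree because $X$ is finite.

Apply this to the fiberwise suspension spectrum $\mathcal E$ of $E$, with fibers $\Sigma^\infty F_+$, and to its augmentation to the constant sphere spectrum. We obtain an isomorphism $\pi_0\Gamma(\mathcal E)\cong\N_d(E)$, under which a section $\sigma$ of $\alpha$ corresponds to $\sigma_*\rho$. The equation $\alpha_*\epsilon=\rho$ says that the stable section corresponding to $\epsilon$ has augmentation homotopic to $1$. So it lifts to a section of the fibration whose fiber $F_1$ is the homotopy fiber of $\Omega^\infty\Sigma^\infty F_+\to\Omega^\infty\Sigma^\infty\sph^0$ over $1$.

After a base point of $F$ is chosen, the natural map $F\to F_1$ is the stabilization $F\to\Omega^\infty\Sigma^\infty F$. By Freudenthal's theorem it is $(2k-1)$-connected. As $d\le2k-1$, the section lifts to $E$ up to vertical homotopy.
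\end{proof}

Assume now that $g:X\to P$ and $w$ are as in Theorem 1.

\begin{prop}\label{lift}
There are a lift $f:X\to B$ of $g$ up to homotopy and a null-bordism $w_f\in\N_{d+1}(B,X)$ such that $[w_f]$ maps to $[w]$.
\end{prop}

\begin{proof}
Let $E$ be the homotopy pullback of $X\to P\leftarrow B$, with projections $\alpha:E\to X$ and $\beta:E\to B$. Let $Y$ be the homotopy pushout of $\alpha$ and $\beta$. The homotopy fiber of $Y\to P$ is the join of the homotopy fibers of $X\to P$ and $B\to P$. These are $(r-2)$-connected and $(k-1)$-connected, so the map $Y\to P$ is $(r+k)$-connected. Since $r+k\ge d+1$, the homomorphism
$$\N_{d+1}(B,E)\cong\N_{d+1}(Y,X)\to\N_{d+1}(P,X)$$
is onto. Let $w'$ be a preimage of $w$, and put $\epsilon=\partial w'$ and $\rho=\partial w$. Then $\alpha_*\epsilon=\rho$ and $\beta_*\epsilon=0$.

As $d\le2k-1$, Proposition \ref{section} gives a section $\sigma$ of $\alpha$ with $\sigma_*\rho=\epsilon$. The map $f=\beta\sigma$ lifts $g$ and satisfies $f_*\rho=0$. Hence $\rho=\partial w_f$ for some $w_f\in\N_{d+1}(B,X)$. The section defines a map of pairs $(B,X)\to(B,E)$. The image of $[w_f]$ under this map and the class $[w']$ both have boundary $[\epsilon]$. They are equal, since $B$ has no homology in degree $d+1$. So $[w_f]$ maps to $[w]$.
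\end{proof}

The map $f$ is $(r-1)$-connected, because $g$ is and $k\ge r$. The class $z=[w_f]$ satisfies \eqref{two}, and the maps $\chi_j$ are isomorphisms.

\begin{prop}
The homotopy fiber of $f$ is equivalent to $\sph^{r-1}$, and the resulting fibration has stable class $\eta$.
\end{prop}

\begin{proof}
For $j<r$ the source and target of $\varphi_j$ vanish, so $\varphi_j$ is an isomorphism for all $j\le k$. For $j>m$ the source and target of $\psi_j$ vanish.

The map $\psi_m$ is injective. Indeed, let $a\in H^r(B,X;\Lambda)$ satisfy $a\cap z=0$. For $a'\in H^m(B;\Lambda)$, commutativity of the cup product shows that $\lr{a,a'\cap z}$ is, up to sign and conjugation, $\lr{a',a\cap z}=0$. Since $\varphi_r$ is onto and $H^r(B,X;\Lambda)=\Hom_\Lambda(H_r(B,X;\Lambda),\Lambda)$, it follows that $a=0$.

The five lemma applied to \eqref{ladder} now shows that $\varphi_j$ is an isomorphism for $j>m$. So all $\varphi_j$, and then all $\psi_j$, are isomorphisms. They are induced by maps of finite free $\Lambda$-complexes, so they are isomorphisms for all local coefficients. In particular there is a class $U\in H^r(B,X)$, with twisted integer coefficients, such that $U\cap z=[B]$. From $U\cap(a\cap z)=\pm\,a\cap[B]$ we see that
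\begin{equation}\label{thom}
U\cap:H_j(B,X;\Lambda)\to H_{j-r}(B;\Lambda)\quad\text{is bijective for all }j.
\end{equation}

We conclude by Spivak's argument \cite{Sp}. The homotopy fiber $Z$ of $f$ is $(r-2)$-connected. On universal covers there is a spectral sequence
$$H_i(\tilde B;\tilde H_{j-1}(Z))\Rightarrow H_{i+j}(\tilde B,\tilde X).$$
Its lowest row is $j=r$, with coefficients $H_r(\tilde B,\tilde X)\cong\Z$, and \eqref{thom} is the edge homomorphism onto that row. So this row supports no differentials and no other row survives. The first nonzero group $\tilde H_{j-1}(Z)$ with $j>r$ would survive in position $(0,j)$, and hence there is none. Thus $Z$ is a simply connected homology $(r-1)$-sphere.

Call the fibration $\xi$. The element $w_f$ lies in $\pi_m(B^{\nu+\xi})$ and has Hurewicz image $\pm[B]$. By uniqueness of the Spivak fibration \cite{Sp,W1}, $\nu+\xi=\nu_B$. So $\xi$ has stable class $\eta$.
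\end{proof}

\section{Linear structures}

Let $G(r)$ be the monoid of self-equivalences of $\sph^{r-1}$. For $r\ge3$ the map $G(r)/O(r)\to G/O$ is $(2r-3)$-connected \cite[\S6]{Ha}. Linear structures on $\xi$ are sections of an associated fibration over $B$ with fiber $G(r)/O(r)$. Linear structures on its stable class are sections of the corresponding fibration with fiber $G/O$. If $m\le2r-3$, every section of the second kind lifts to one of the first kind. This finishes the proof of Theorem 1.

We will use the following values \cite{MM}:
\begin{equation}\label{go}
\pi_j(G/O)=0,\ \Z_2,\ 0,\ \Z,\ 0,\ \Z_2,\ 0\qquad(j=1,\dots,7).
\end{equation}
If $B$ is a simply connected Poincar\'e complex of dimension $4$, all groups $H^{j+1}(B;\pi_j(G/O))$ vanish. So every $\sph^3$-fibration over $B$ is equivalent to a linear bundle.

\section{Construction of the base}

In this section $m\ge4$ is even. The space $Q$ of Theorem 2 has too much homology in degree $m$ to be an envelope, so we must move the null-bordism to a smaller space. This rests on a classical calculation (cf.\ \cite{Mi}).

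\begin{prop}\label{em}
Let $A$ be a finitely generated free abelian group and let $l\ge3$ be odd. Then $\pi^s_j(K(A,l))=0$ for $l<j<2l$ and for $j=2l+1$.
\end{prop}

\begin{proof}
The first range follows from Freudenthal's theorem. Stably, $K(A,l)$ is a wedge of smash powers of $K=K(\Z,l)$. The $(2l+1)$-skeleton of $K\wedge K$ is $\sph^{2l}$, and the Hopf map on this sphere dies because it dies in $K$. So $\pi_{2l+1}(K\wedge K)=0$, and this group is already stable. Higher smash powers are $(3l-1)$-connected. It remains to treat $K$ itself.

Put $Y=\Sigma K$. The homotopy fiber of $Y\to K(\Z,l+1)$ is $\Sigma K\wedge K$, so $\pi_{2l+2}(Y)=0$. Consider the EHP sequence
$$\pi_{2l+2}(Y)\to\pi_{2l+3}(\Sigma Y)\to\pi_{2l+3}(\Sigma Y\wedge Y)=\Z\to\pi_{2l+1}(Y).$$
The last map sends a generator to the Whitehead square of the bottom class. This has infinite order, since $Y$ is rationally a sphere of even dimension. So $\pi_{2l+3}(\Sigma Y)=0$. By Freudenthal's theorem this group maps onto $\pi^s_{2l+1}(K)$.
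\end{proof}

\begin{prop}\label{compress}
Let $Q$ be a simply connected space with a stable spherical fibration $\nu$. Let $P$ be the homotopy fiber of a map $\kappa:Q\to K(A,m)$, with $A$ as above, and regard $\kappa$ as a class in $H^m(Q,P;A)$. Then the homomorphism
$$\N_{2m}(Q,P)\to H_m(Q;A),\qquad w\mapsto\kappa\cap[w],$$
is injective.
\end{prop}

\begin{proof}
The groups $\N_*(Q,P)$ are the $\nu$-twisted homology groups of $Q$ with coefficients in the fiberwise suspension of $P\to Q$. Its fiber is $\Sigma K(A,m-1)$. The class $\kappa$ defines a fiberwise map $\Sigma^\infty\Sigma K(A,m-1)\to\Sigma^mHA$, which is an isomorphism on $\pi_m$ and induces the homomorphism in question. Let $C$ be the fiber of this map of spectra. By Proposition \ref{em}, $\pi_jC=0$ for all $j\le2m$ except $j=2m-1$. The twisted homology of $Q$ with coefficients in $C$ is thus, in degree $2m$, a subquotient of $H_1(Q;\pi_{2m-1}C)=0$.
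\end{proof}

We prove sufficiency in Theorem 2 for a more general $Q$, since a different choice is convenient in dimension seven.

\begin{prop}\label{base}
Let $X$ be as in Theorem 2. Let $Q$ be any simply connected space of finite type with $H_m(Q)$ free, carrying a stable spherical fibration, and let $g:X\to Q$ be $(m-1)$-connected. Suppose that a primitive class $t$, a generator $u$ and a null-bordism $w$ satisfy (I) and (II) of Theorem 2. Then there is an $(m-1)$-connected map $B\to Q$ from a Poincar\'e complex with $[B]\mapsto t$, and $X$ is equivalent to the total space of an $\sph^{m-1}$-fibration over $B$.
\end{prop}

\begin{proof}
\textit{The base.} By (I), $H_{m-1}(Q)=0$. Give $Q$ a minimal cell structure \cite[4C.1]{Hat} whose $m$-cells represent a basis of $H_m(Q)$ containing $t$. Let $B$ be the union of the $(m-1)$-skeleton and the cell $t$. Then $B\to Q$ is an isomorphism on homology and cohomology in degrees below $m$, and $H_m(B)=\Z t$. By (I), $B$ is a Poincar\'e complex.

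\textit{The envelope.} The group $A=H_m(Q)/\Z t\cong\pi_m(Q,B)$ is free. Let $\kappa\in H^m(Q;A)$ be given by the quotient map. Its components $\kappa_i$ form a basis of $\ker t\subset H^m(Q)$. Let $P$ be the homotopy fiber of $\kappa$. The inclusion of $B$ lifts to $P$. The lift is $m$-connected, because $\pi_m(Q,B)\to\pi_m(Q,P)=A$ is bijective and the other groups $\pi_j(Q,P)$ vanish. It is injective on $H_m$, so $P$ is an envelope of $B$ for $r=m$. Choose $v_0\in H^m(Q)$ with $t(v_0)=1$. By Proposition \ref{compare}, its pullback $u_P$ generates $H^m(P)\cong\Z$.

\textit{The null-bordism.} By (I) we have $g^*\kappa_i=0$, so $\kappa_i$ lifts to a class $\hat\kappa_i\in H^m(Q,X)$. We may assume that
\begin{equation}\label{orth}
\lr{\hat\kappa_i\cup v,[w]}=0\quad\text{for all }v\in H^m(Q).
\end{equation}
For $n\ge1$ this is part of (II). For $n=0$, condition (II) gives it for $v\in\ker t$. In that case duality in $X$ provides $y\in H^{m-1}(X)$ with $\lr{y\cup u,[X]}=1$, and adding a multiple of $\delta y$ to $\hat\kappa_i$ gives it for $v=v_0$ as well.

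The classes $\hat\kappa_i$ determine a lift $X\to P$ of $g$ under which $\kappa\in H^m(Q,P;A)$ pulls back to $\hat\kappa$. As $H_m(Q)$ is free, \eqref{orth} says that $\hat\kappa\cap[w]=0$. By Proposition \ref{compress} the image of $w$ in $\N_{2m}(Q,P)$ is zero. Hence $w$ comes from a null-bordism $\tilde w\in\N_{2m}(P,X)$.

\textit{The hypotheses of Theorem 1.} The map $X\to P$ is an isomorphism on homology in degrees at most $m-2$, and $H_{m-1}(P)=H_{m-1}(B)=0$. So it is $(m-1)$-connected.

Since $H^m(P)\to H^m(X)$ is onto, $H^{m+1}(P,X)$ embeds in $H^{m+1}(P)$. The latter is torsion free because $H_m(P)=\Z$. Hence $H_m(P,X)$ is torsion free. The group $H^{m-1}(X)$ is torsion free because $H_{m-2}(X)\cong H_{m-2}(B)\cong H^2(B)$ is, and by duality it has the same rank as $H^m(X)$. The exact sequence
$$0\to H^{m-1}(X)\to H^m(P,X)\to H^m(P)\to H^m(X)\to0$$
now shows that $H^m(P,X)$ is infinite cyclic. For $n\ge1$ a generator $U$ maps to $nu_P$, and $\lr{U\cup u_P,[\tilde w]}=n\lr{v_0,v_0}_w=1$. For $n=0$ a generator is $U=\delta y$, and $\lr{U\cup u_P,[\tilde w]}=\pm1$. In both cases $u_P\cap[\tilde w]$ generates $H_m(P,X)\cong\Z$, so Theorem 1 applies.
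\end{proof}

\begin{proof}[Proof of Theorem 2]
Proposition \ref{base} gives sufficiency. Conversely, let $X\to B$ be an $\sph^{m-1}$-fibration over a Poincar\'e complex, necessarily simply connected and of dimension $m$. By Section 1 the Spivak fibration of $X$ is pulled back from some $\nu$ over $B$, and there is a null-bordism $w\in\N_{2m}(B,X)$ with $U\cap[w]=[B]$.

The map $X\to P_X$ extends to a lift $B\to P_X$ of $\nu$, because $(B,X)$ is $(m-1)$-connected and the fiber of $P_X\to BSG$ has no homotopy in degrees $\ge m-1$. Since $B$ has dimension $m$, we can lift further to $Q$, taking the orientation class of $B$ as the coordinate in $K(\Z,m)$. The map $B\to Q$ is $(m-1)$-connected, and the image $t$ of $[B]$ is primitive. As $H_{m-1}(B)=0$, this map is an isomorphism on homology and cohomology in degrees below $m$. Thus (I) holds, with $u$ the pullback of the orientation class.

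The Thom class $U$ restricts to $e$ times the orientation class, where $e=\pm n$ is the Euler number. For $n\ge1$ this gives $\lr{v,v'}_w=t(v)t(v')/e$, and (II) holds for $w$ or $-w$. For $n=0$, classes in $\ker t$ vanish on $B$, and (II) holds again.
\end{proof}

\section{Dimension seven}

Let $X$ be a simply connected Poincar\'e complex of dimension $7$ with $H_2(X)$ free.

\begin{prop}\label{smooth}
If $e_1(X)=0$, then $X$ is homotopy equivalent to a closed smooth manifold.
\end{prop}

\begin{proof}
Write $X=X_0\cup D^7$ with $(X_0,\sph^6)$ a Poincar\'e pair \cite[Theorem 2.4]{W1}. The complex $X_0$ has no cohomology above degree $5$, and $H^5(X_0)\cong H_2(X)$ is free. By \eqref{go} there is an exact sequence
$$H^2(X_0;\Z_2)\to H^5(X_0)\to[X_0,B(G/O)]\to H^3(X_0;\Z_2),$$
whose first map must vanish. The obstruction to a vector bundle reduction over $X_0$ lies in the third group and maps to $e_1=0$. So it lies in a torsion free subgroup. It is also the image of an element of the finite group $[X_0,BG]$, and is therefore zero.

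By the $\pi$-$\pi$ theorem \cite[Theorem 3.3]{W2}, the pair $(X_0,\sph^6)$ is equivalent to a compact smooth manifold with boundary. The boundary is a homotopy $6$-sphere, hence standard, and we fill it with a disc.
\end{proof}

Let $M$, $H$ and $c$ be as in the Introduction, and let $T$ be the torus with $H^2(BT)=H$. Put
$$Q=BT\times\BSpin\quad\text{if }H\ne0,\qquad Q=K(\Z,4)\times\BSpin\quad\text{if }H=0.$$
Let $\nu$ be the inverse of the sum of $L_c$ and the universal spin bundle. A $Q$-structure on a manifold $N$ consists of a map to the first factor and a spin structure on $TN-L_c$. The group $V=H^4(Q)$ is $S^2H\oplus\Z p$ in the first case and $\Z u\oplus\Z p$ in the second.

The identity of $H$, or a generator of $H^4(M)$ when $H=0$, gives a $Q$-structure on $M$ whose map to $Q$ is $3$-connected. Every closed $7$-manifold with a $Q$-structure bounds \cite[Theorem 6]{Kr2}, which provides $W$. A closed $8$-manifold $N$ with a $Q$-structure defines a form $\lambda_N(v,v')=\lr{v\cup v',[N]}$ on $V$. Changing $W$ changes $\lr{\ ,\ }_W$ by such a form, and every $\lambda_N$ occurs in this way.

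For $H\ne0$, call a symmetric form $\lambda:V\times V\to\Z$ \textit{admissible} if
\begin{itemize}
\item[(a)] $\lambda(x_1x_2,x_3x_4)$ is symmetric in $x_1,\dots,x_4\in H$, and
\item[(b)] $\lambda(x^2+cx,\,x^2+cx-p)\equiv0\pmod{24}$ for all $x\in H$.
\end{itemize}

\begin{prop}\label{closed}
For $H\ne0$, the forms $\lambda_N$ are exactly the admissible forms. In particular $R$ and $s$ do not depend on $W$.
\end{prop}

\begin{proof}
Clearly $\lambda_N$ satisfies (a). Put $a=x^2+cx$. The index theorem for the $\mathrm{spin}^c$ Dirac operator shows that
$$\lr{\hat A(N)\,e^{c/2}(e^x-1),[N]}=\tfrac1{24}\lambda_N(a,a-p)$$
is an integer, which is (b).

Conversely, let $\lambda$ be admissible. By (a) it determines $\Phi\in\Hom(S^4H,\Z)=H_8(BT)$. Let $\Psi=\lambda(-,p)\in\Hom(S^2H,\Z)=H_4(BT)$. We subtract forms $\lambda_N$ so as to remove in turn $\Phi$, $\Psi$ and $\lambda(p,p)$.

Write $\sq^2_c=\sq^2+c$ on $H^*(BT;\Z_2)$. This operator has square zero and is exact in positive degrees. To see this, choose a basis of $H/2H$ in which $c$ is zero or a basis element. The complex is then a tensor product of complexes $(\Z_2[x],\sq^2)$, whose homology lies in degree zero, and possibly one acyclic complex $(\Z_2[x],\sq^2+x)$.

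The third finite difference of the integer valued function $x\mapsto\lambda(a,a-p)/24$, in the directions $x_1,x_2,x_3$ and at the origin, equals
$$\tfrac12\,\Phi\bigl(x_1x_2x_3(x_1+x_2+x_3+c)\bigr).$$
So $\Phi$ vanishes modulo $2$ on the image of $\sq^2_c$. In the spectral sequence $H_i(BT;\Omega_j^{\mathrm{Spin}})$ converging to $Q$-bordism, the differential $d_2$ on the row $j=0$ is reduction modulo $2$ followed by the dual of $\sq^2_c$ \cite[\S2]{Te}. Thus $d_2\Phi=0$. The later differentials on $\Phi$ have zero target, since $BT$ has no odd homology and $\Omega_j^{\mathrm{Spin}}=0$ for $j=3,5,7$. So $\Phi$ is realized by a closed manifold, and we may assume $\Phi=0$.

Now (b) reads $\Psi(x^2+cx)\equiv0\pmod{24}$. Polarizing gives $\Psi=12\Psi'$ with $\Psi'$ integral, and $\Psi'$ vanishes modulo $2$ on $\sq^2_cH^2(BT;\Z_2)$. By exactness there is a class in $H_6(BT)$, represented by a disjoint union $J$ of products of projective spaces, such that
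$$\Psi'(v)\equiv\lr{\sq^2_cv,[J]}\pmod2\qquad(v\in S^2H).$$
Choose $y\in H^2(J)$ reducing to $w_2(J)+c$. Let $N\subset J\times\CP^2$ be a submanifold dual to $3h+y$, where $h$ generates $H^2(\CP^2)$. Then $w_2(N)=c$, so $N$ has a $Q$-structure. We have $\Phi_N=0$ because $J$ has dimension $6$, and
\begin{align*}
\Psi_N(v)&=\tfrac12\bigl\langle v\,\bigl(p_1(J)+3h^2-(3h+y)^2-c^2\bigr)(3h+y),\,[J\times\CP^2]\bigr\rangle\\
&=-12\lr{vy,[J]}.
\end{align*}
By Wu's formula, $\lr{vy,[J]}\equiv\lr{\sq^2_cv,[J]}\pmod 2$. So we may assume $\Psi\equiv0\pmod{24}$.

Apply the same construction to $J=J'\times\CP^1$, where $J'\to BT$ is a product of projective spaces of real dimension $4$. Adding twice the generator of $H^2(\CP^1)$ to $y$ changes $\Psi_N$ by $-24[J']$. The classes $[J']$ span $H_4(BT)$, so we may assume $\Psi=0$. Finally $\HP^2$, mapped trivially to $BT$, has $\Phi=\Psi=0$ and $p^2=1$.
\end{proof}

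\begin{prop}\label{normal}
Let $S$ be the total space of an $\sph^3$-fibration over a simply connected Poincar\'e complex $B$ of dimension $4$, with mapping cylinder $D$. Every homotopy equivalence $M\to S$ from a closed smooth manifold extends to a degree one normal map $(W,M)\to(D,S)$.
\end{prop}

\begin{proof}
By Section 1, $(D,S)$ is a Poincar\'e pair. The equivalence determines a vector bundle reduction of its Spivak fibration over $S$. The obstructions to extending the reduction over $D$ lie in
$$H^{j+1}(D,S;\pi_j(G/O))\cong H^{j-3}(B;\pi_j(G/O)).$$
These groups vanish by \eqref{go}, as $B$ has cohomology only in degrees $0,2,4$. Transversality gives a degree one normal map to $(D,S)$ whose boundary is normally bordant to $M\to S$. Attach this bordism.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Suppose that $X$ is equivalent to an $\sph^3$-bundle over $B$. Its Spivak fibration is pulled back from $B$, and $H^3(B;\Z_2)=0$, so (I) holds. Let $M\simeq X$ be any closed smooth manifold and take $W$ from Proposition \ref{normal}. The stable tangent bundle of $W$ is pulled back from $B$, and $H^2(B)\cong H$. So $W$ has a $Q$-structure that factors through $B$; if $H=0$ we use the orientation class of $B$ for the map to $K(\Z,4)$. Put $t(v)=\lr{v,[B]}$. As in the proof of Theorem 2, $v|_M=t(v)u$ and $\lr{v,v'}_W=t(v)t(v')/n$ for one orientation of $M$. This gives (II) and (III), with $q$ the intersection form of $B$ and $\ell=t(p)$.

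Conversely, assume (I)--(III). Define $t\in\Hom(V,\Z)=H_4(Q)$ by $t(xy)=q(x,y)$ and $t(p)=\ell$, and by $t(u)=1$ if $H=0$. Then $t$ is primitive and satisfies (I) of Theorem 2. Since $b(u,u)=1/n$, the form
$$\lambda(v,v')=\lr{v,v'}_W-t(v)t(v')/n$$
has integer values. We claim that it can be arranged to equal some $\lambda_N$.

If $H\neq0$, the two equations in (III) say precisely that $\lambda$ satisfies (a) and (b), so Proposition \ref{closed} applies. If $H=0$, replacing $\ell$ by $\ell+n$ changes $\lambda(u,p)$ by one. So we may assume $\lambda(u,u)\equiv\lambda(u,p)\pmod2$. The manifolds $\sph^4\times\sph^4$ with $u$ the sum of the two generators, $\HP^2$ with $u=p$, and $\HP^2$ with $u=0$ have
$$(u^2,up,p^2)=(2,0,0),\quad(1,1,1),\quad(0,0,1).$$
These span all such forms, which proves the claim.

Now $W\sqcup-N$ defines a null-bordism satisfying (II) of Theorem 2. By Proposition \ref{base}, $X$ is equivalent to an $\sph^3$-fibration over a simply connected Poincar\'e complex $B$ with intersection form $q$. By Section 3 the fibration can be made linear. The form $q$ determines the homotopy type of $B$, and by Freedman's theorem \cite{Fr} it is the form of a closed simply connected topological $4$-manifold.
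\end{proof}

\begin{proof}[Proof of Corollary 4]
The conditions of Theorem 3 are unchanged when $q$, $u$ and $\ell$ all change sign. So we may take $q(x,x)=1$ and $u=x^2$. The equation for $R$ is automatic. With $\lambda$ as above, put $\Phi=\lambda(x^2,x^2)$ and $\Psi=\lambda(x^2,p)$. Condition (II) says that $\Phi$ is an integer. The integer $\Psi$ can then be given any value by changing $\ell$ by multiples of $n$.

If $w_2=0$, take $c=0$. The equation for $s$ says that $24$ divides $j^4\Phi-j^2\Psi$ for all $j$. This holds exactly when $\Psi\equiv\Phi\pmod{24}$ and $\Phi$ is even. If $w_2\ne0$, take $c=x$. The equation says that $24$ divides $i^2\Phi-i\Psi$ whenever $i=j(j+1)$. This holds for $\Psi=2\Phi$, since $i(i-2)=24\binom{j+2}{4}$.
\end{proof}

The remaining Euler number is handled in the same way.

\begin{prop}\label{zero}
Suppose that $H^4(X)=\Z u$ is infinite cyclic. If $H^2(X)=0$, then $X$ is equivalent to an $\sph^3$-bundle over $\sph^4$ if and only if $e_1(X)=0$. If $H^2(X)\ne0$, then $X$ is equivalent to an $\sph^3$-bundle over a closed topological $4$-manifold if and only if
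\begin{itemize}
\item[(I)] $e_1(X)=0$ and the cup product $H\times H\to\Z u$ is unimodular, and
\item[(II)] the form $\lr{\ ,\ }_W$ on the kernel of $V\to H^4(M)$ is the restriction of an admissible form.
\end{itemize}
\end{prop}

\begin{proof}
Define $t$ by $v|_M=t(v)u$. For a bundle, (I) holds as before, and the manifold $W$ of Proposition \ref{normal} has vanishing form on $\ker t$. So every other $W$ satisfies (II). Conversely, by (II) and Proposition \ref{closed} we can change $W$ so that its form vanishes on $\ker t$. If $H=0$, then $\ker t$ is generated by $p-t(p)u$, and copies of $\pm\HP^2$ with $u=0$ achieve this. Now apply Proposition \ref{base} and Section 3.
\end{proof}

\appendix
\section{From homotopy equivalence to $PL$-homeomorphism}

\begin{proof}[Proof of Theorem 5]
Let $M$ be the given manifold and take the normal map $(W,M)\to(D,S)$ of Proposition \ref{normal}. Its surgery obstruction in $L_8(\Z)\cong\Z$ can be cancelled by boundary connected sum with copies of the $E_8$-plumbing. Surgery then yields a compact manifold $W'\simeq B$ with boundary $M\#\Sigma$, where $\Sigma$ is a homotopy sphere.

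Since $W'$ is simply connected of dimension $8$, Whitney's theorem deforms the equivalence $B\to W'$ to an embedding. The complement of an open tubular neighborhood is simply connected, and by excision it is an $h$-cobordism. So $W'$ is a linear disc bundle over $B$, and $M\#\Sigma$ is diffeomorphic to its sphere bundle. The manifolds $M\#\Sigma$ and $M$ are $PL$-homeomorphic.
\end{proof}

\begin{rem}
Theorems 1 and 2 reduce the recognition problem to stable homotopy theory, but we have evaluated the bordism groups only in dimension seven. Theorem 2 is proved only for even $m$. For odd $m$ the vanishing in Proposition \ref{em} is not available, and we have a criterion only when the base is prescribed, as in Theorem 1.
\end{rem}

\end{document}
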